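# Score-Based Sampling with Polylogarithmic Dependence on Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wainwright (2026) showed that the scores of a distribution at all levels of Gaussian noise reduce sampling to a short sequence of well-conditioned strongly log-concave (SLC) problems. For an SLC target in dimension $d$ with condition number $\kappa$, this gives accuracy $\varepsilon$ with $\widetilde O(\sqrt d\,\log\kappa\,\mathrm{polylog}(1/\varepsilon))$ queries. Better gradient-based subroutines have since lowered the factor $\sqrt d$, but no such subroutine can make it polylogarithmic. We prove that, with the same score oracle, $O(\log(2\kappa)\log^2(d/\varepsilon))$ queries suffice, up to iterated logarithms. A polylogarithmic bound holds for every log-concave target, without smoothness or strong convexity. Conversely, every adaptive algorithm needs $\Omega(\min\{\log\kappa\,\log d,\ d^{1/4}\})$ queries. For multi-modal targets we also remove the factor $\sqrt d$, replace the supremum of the posterior covariance by a moment, and allow inverse-polynomial $L^2$ score error. The main tool is a bound on the high-order time derivatives of the probability flow whose growth rate is independent of the dimension.

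## 1 Introduction

A basic measure of the cost of a sampler is the number of evaluations of a log-density gradient needed for one draw. This number depends on whether gradients are available only for the target, or also for its convolutions with Gaussian noise.

**Sampling with annealed scores:** Diffusion models supply the second, richer kind of information. Wainwright [1] used it to split sampling into $K+1$ SLC sub-problems with bounded condition number. For an SLC target, $K\le 1+\log_2\kappa$. For a multi-modal target, $K$ depends on suprema of posterior covariances. Solving each sub-problem with a high-accuracy sampler gives a total of $\widetilde O(K\sqrt d\,\mathrm{polylog}(1/\varepsilon))$ queries.

**Limits of gradient-based subroutines:** The cost of a well-conditioned SLC problem has since fallen to $\widetilde O(d^{1/5})$ gradient queries at high accuracy [2], and to $d^{o(1)}$ at constant accuracy [3] (see also [4]). However, Zhou and Suzuki [5] proved that $\exp(\Omega(\log^{1/3}d))$ queries are necessary, even for $\kappa=2$. No gradient-based black box can therefore give a polylogarithmic guarantee through the reduction.

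**Our contributions:** We use annealed scores within each stage, as well as between stages. This leads to three theorems.

- Theorem 1 samples any SLC target with $O(\ell^2\log(2\kappa\ell))$ queries, where $\ell=\log(d\log(e\kappa)/\varepsilon)$. It also gives a polylogarithmic bound for all log-concave targets.
- Theorem 2 gives a lower bound of order $\log\kappa\,\log d$ for arbitrary adaptive algorithms.
- Theorem 3 samples a multi-modal target with $O(K\log^2(Kd/\varepsilon))$ queries, where $K$ depends on a moment of the operator norm of the posterior covariance. One more logarithm gives robustness to score error.

### 1.1 Related work

Polylogarithmic bounds with annealed scores are known for Gaussian targets, by work of Liu [6] and Becker et al. [7]. The latter also prove a lower bound for schemes whose query times and coefficients are fixed in advance. Theorem 2 removes that restriction at constant accuracy. It adapts the Krylov reduction of Chewi et al. [8] and an estimate of Zolotarev type.

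For general targets, Chen et al. [9] and Wang and Zhang [10] attain $\widetilde O(\sqrt d)$ queries, matching the lower bound of Xun and Price [11] for approximate scores. Their step sizes are governed by the Frobenius norm of the posterior covariance, which is of order $\sqrt d$ even for a standard Gaussian. Under a high-probability bound $L$ on the normalized operator norm, Chen, Chewi, Daskalakis and Rakhlin [12] obtain $\widetilde O(\sqrt{dL})$. The bounds in [9, 12] also adapt to intrinsic dimension. Gatmiry, Chen and Salim [13] obtain $\widetilde O((R/\sigma)^2)$ for a law supported in a ball of radius $R$ and smoothed at scale $\sigma$. None of these bounds is polylogarithmic for general SLC targets.

Several of our ingredients have precedents. Polynomial approximation of flow trajectories appears in [9, 10, 13], and randomly perturbed queries appear in [10]. Gaussian smoothing combined with high-order approximation underlies [3]. As we understand it, that work also uses operator norms of tensor splittings and Gaussian integration by parts to bound derivatives of each fixed order, and we claim no novelty for these devices. What we need in addition is explicit growth in the order, under an assumption on the Hessian alone. Ordering a tensor network to bound its norm is an idea of Mingo and Speicher [14]. Alternating flow steps with noising is used by Jain and Zhang [15]. Our two integrators borrow coalescing nodes from limiting Runge–Kutta formulas [16] and quadratically spaced nodes from Güntürk [17].

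### 1.2 Tweedie structure and the probability flow

Let $X\sim\mu$ have a finite second moment, and set $Y_t=X+W_t$ for an independent standard Brownian motion $W$. Write $p_t$ for the density of $Y_t$, and put $u_t=\log p_t$ and $s_t=\nabla u_t$. A *query* is a pair $(t,y)$, and its reply is $s_t(y)$. The scores in [1] are rescalings of these. We count only queries, and arithmetic is exact. Throughout, $\varepsilon\in(0,1/3]$, and $c,C$ denote universal positive constants.

**Tweedie's formulas:** We have
$$
s_t(y)=\frac{\mathbb E[X\mid Y_t=y]-y}{t},\qquad \nabla^2u_t(y)+\frac It=\frac{\operatorname{cov}(X\mid Y_t=y)}{t^2}. \tag{1}
$$
More generally, each derivative of $s$ is a polynomial in $t^{-1/2}$ and the conditional moments of $Z=W_t/\sqrt t$. By Jensen's inequality,
$$
\mathbb E\big[e^{|Z|^2/2}\mid Y_t=y\big]=(2\pi t)^{-d/2}/p_t(y)\le \exp\big(\mathbb E|X-y|^2/2t\big).
$$
Thus $s_t$ grows at most linearly, and its derivatives at most polynomially. Any product of these functions has all moments under $p_t$, and is bounded after multiplication by $p_t$, locally uniformly in $t>0$. These facts justify the differentiations and integrations by parts below.

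**Probability flow:** The heat equation gives
$$
2\partial_tu=\Delta u+|\nabla u|^2. \tag{2}
$$
The probability flow [18] is the differential equation $\dot y_t=-\frac12s_t(y_t)$. If $y_t\sim p_t$ at one positive time, then this holds at every positive time. We turn errors in position into errors in total variation using
$$
D_{\rm TV}\big(N(x,hI),N(x',hI)\big)\le |x-x'|/(2\sqrt h). \tag{3}
$$

## 2 Statement of main results

Section 2.1 treats log-concave targets, and Section 2.2 treats general ones.

### 2.1 Polylogarithmic complexity for log-concave sampling

A density $e^{-V}$ is $(m,M)$-SLC if $mI\preceq\nabla^2V\preceq MI$. To locate the target, we assume the centering condition $\mathbb E|X|^2\le d/m$. For an SLC target it holds when the mean or the mode is at the origin.

> **Theorem 1 (Log-concave targets).** Let $0<m\le M$ be known, and suppose that $\mathbb E|X|^2\le d/m$. Put $\kappa=M/m$ and $\ell=\log(d\log(e\kappa)/\varepsilon)$.
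>
> (a) If $\mu$ is $(m,M)$-SLC, then it can be sampled to total variation error $\varepsilon$ with at most $C\ell^2\log(2\kappa\ell)$ queries.
>
> (b) If $\mu$ is log-concave and $\operatorname{cov}(X)\succeq I/M$, then it can be sampled to total variation error $\varepsilon$ with at most $C\ell^2\log(\kappa d/\varepsilon)$ queries.

The query bounds hold on every run. The proof is in Section 3.

#### 2.1.1 Consequences

For $\kappa=2$ and constant accuracy, part (a) uses $O(\log^2d\,\log\log d)$ queries. Together with [5], this separates annealed scores from ordinary gradients in their dependence on dimension. Part (b) includes uniform distributions on convex bodies.

The sampler can also serve as the subroutine in the reductions of [1]. Their sub-problems are, up to scaling, a terminal marginal and $K$ backward conditionals of the process $Y$. Each is SLC with known parameters and condition number at most $4$.

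> **Corollary 1 (Other distances and the modular reductions).**
>
> (a) Theorem 1(a) also holds for the distance $\sqrt m\,\mathcal W_2$.
>
> (b) Consider $K+1$ sub-problems as above, whose terminal marginal satisfies the centering condition. They can be traversed with total error $\varepsilon$, in total variation or in $D_{\rm KL}(\text{output}\,\|\,\text{target})$, using $C(K+1)\ell^2\log(2\ell)$ queries, where $\ell=\log((K+1)d/\varepsilon)$.

See Appendix C for the proof. Thus the factor $\sqrt d$ disappears from the high-accuracy bounds of both main theorems of [1], in each distance considered there.

#### 2.1.2 A lower bound for adaptive algorithms

> **Theorem 2 (Lower bound).** Let $\kappa\ge2$ and $d\ge C$. Suppose that a randomized adaptive algorithm makes at most $n$ queries, and has total variation error at most $1/2$ for every target $N(0,\Sigma)$ with $\kappa^{-1}I\preceq\Sigma\preceq I$. Then
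> $$n\ge c\min\{\log\kappa\,\log d,\ d^{1/4}\}.$$

See Appendix D for the proof. At constant accuracy, and for $\log d\le\kappa\le\exp(d^{1/5})$, the complexity of SLC sampling therefore lies between $c\log\kappa\,\log d$ and $C\log\kappa\,\log^2d$.

### 2.2 Multi-modal setting

For a general $\mu$, the goal is to sample a slightly smoothed version of it.

#### 2.2.1 Admissible trajectories and robustness

In place of the supremum over $y$ used in [1], define
$$
B_q(t)=\big(\mathbb E\,\|\operatorname{cov}(X\mid Y_t)\|_{\rm op}^q\big)^{1/q}.
$$
A trajectory $0<t_0<\dots<t_K$ with steps $\tau_j=t_j-t_{j-1}$ is *$q$-admissible* if, for every $j$,
$$
\tau_j\le t_j/4\qquad\text{and}\qquad \tau_jB_q(r)\le r^2/8\quad\text{for all }r\in[t_j-3\tau_j,\,t_j].
$$

> **Theorem 3 (Multi-modal targets).** Put $\ell=\log(Kd/\varepsilon)$. Suppose that we are given a $q$-admissible trajectory with $q\ge C\ell$ and $t_K\ge\mathbb E|X|^2/\varepsilon^2$.
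>
> (a) With exact scores, $p_{t_0}$ can be sampled to total variation error $\varepsilon$ using $O(K\ell^2)$ queries.
>
> (b) The same accuracy is attained with $O(K\ell^3)$ queries to any measurable estimates $\widehat s_t$ such that
> $$t\,\mathbb E|\widehat s_t(Y_t)-s_t(Y_t)|^2\le\big(\varepsilon/(Kd)\big)^{C}\quad\text{at every queried time }t.$$

The error in part (b) is measured under the true marginals. This part also applies to the targets of Theorem 1, with $K=O(\log(\kappa d/\varepsilon))$.

#### 2.2.2 Bounds on the trajectory length

> **Corollary 2.** Suppose that $\mathbb E|X|^2\le R^2$ and $0<\sigma\le R$. Let $\lambda$ be continuous and non-increasing, with $B_q(t)\le t^2\lambda(t)$ for $t\ge\sigma^2$. Then one can construct from $\lambda$ a $q$-admissible trajectory with $t_K=R^2/\varepsilon^2$, with $D_{\rm TV}(p_{t_0},p_{\sigma^2})\le\varepsilon$, and with
> $$K\le C\log\frac{dR}{\sigma\varepsilon}+C\int_{\sigma^2}^{R^2/\varepsilon^2}\lambda(t)\,dt .$$

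See Appendix C for the proof. In the following examples, $\widetilde O$ hides only logarithmic factors.

- If $B_q(t)\le B_{\max}\sigma^2$, the cost is $\widetilde O(1+B_{\max})$. The corresponding bound in [1] is $\widetilde O(B_{\max}\sqrt d)$.
- If $B_q(t)\le Lt$ with $L\ge1$, the cost is $\widetilde O(L)$. This compares with $\widetilde O(\sqrt{dL})$ in [12], although that work uses a tail condition in place of a moment and tolerates larger score errors.
- Suppose that, in some unknown orthonormal basis, $X$ consists of independent blocks of dimension at most $d_0$. The posterior covariance is block diagonal, so chi-squared moment bounds give $B_q(t)\le Ct(d_0+q)$ for $q\ge\log d$. The cost is $\widetilde O(d_0)$, however many modes the blocks have.

#### 2.2.3 Open questions

**The power of the logarithm:** Theorems 1 and 2 differ by a factor of $\log d$, up to iterated logarithms. We have not closed this gap.

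**The dependence on $L$:** Every distribution satisfies $B_q(t)\le Ct(d+q)$. The lower bound of [11] therefore shows that, with approximate scores, a cost of $\widetilde\Omega(\sqrt L)$ is unavoidable. We do not know whether $\widetilde O(\sqrt L)$ is attainable in every dimension.

## 3 Proofs of the upper bounds

The argument has three steps:

1. A bound on the Hessian of $u$ implies bounds on its higher spatial derivatives.
2. These imply bounds on time derivatives along the probability flow.
3. A method of order $k\asymp\ell$ can then follow the flow with few queries.

Fix an integer $k\ge\max\{C,\log d\}$ and set $q=12k$. For $1\le\theta\le k$, call a stage $(t,\tau)$ *$\theta$-regular* if $0<\tau\le t/4$ and, for one of the two choices $\alpha_r\equiv0$ or $\alpha_r=1/r$,
$$
\big\|\,\|\nabla^2u_r(Y_r)+\alpha_rI\|_{\rm op}\big\|_{L^q}\le e^{-2\theta}/\tau\qquad\text{for all }r\in[t-3\tau,t]. \tag{4}
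$$
Lemmas 1–3 concern such a stage. We write $b=12/\sqrt{\theta\tau}$, so that $kb^2\ge144/\tau$.

### 3.1 Spectral control at all orders

A tensor $T$ of order $n\ge2$ becomes a matrix when its indices are split into two nonempty groups. Let $\|T\|_*$ be the largest operator norm of these matrices. Define
$$
w_2=kb^2,\qquad w_n=(n-1)!\,b^n\quad(n\ge3).
$$

> **Lemma 1 (Spatial derivatives).** For $r\in[t-2\tau,t]$ and $2\le n\le2k+1$,
> $$\big\|\,\|\nabla^nu_r(Y_r)\|_*\big\|_{L^{q/(2n-3)}}\le w_n .$$

See Appendix A.2 for the proof.

### 3.2 Smoothness along the flow

> **Lemma 2 (Time derivatives).** Let $y_r\sim p_r$ follow the probability flow. For $r\in[t-2\tau,t]$,
> $$\Big\|\frac{d^k}{dr^k}s_r(y_r)\Big\|_{L^2}\le4kb\sqrt d\,\big(11k^2b^2\big)^k .$$

See Appendix A.3 for the proof. The factor $\sqrt d$ occurs only once. By (2), each time derivative creates a Laplacian, which alone could cost a factor of $d$. Along the flow it combines with the transport term into a divergence with respect to $p_r$, and such divergences obey dimension-free $L^2$ bounds.

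### 3.3 Crossing one stage

> **Lemma 3 (One stage).**
>
> (a) With $Ck^2/\theta$ exact queries, a sample from $p_t$ can be turned into a sample whose law is within $e^{-k}$ of $p_{t-\tau}$ in total variation.
>
> (b) The same can be done with $Ck^3$ queries to estimates satisfying $\tau\,\mathbb E|\widehat s_r(Y_r)-s_r(Y_r)|^2\le e^{-Ck}$.

The two procedures are described and analyzed in Appendix B.

### 3.4 Proofs of Theorems 1 and 3

The sampler starts from $N(0,t_KI)$ and crosses the stages in decreasing order of time. By (3), the initial error is at most $\mathbb E|X|/(2\sqrt{t_K})$. Markov kernels contract total variation, so the stages add at most $Ke^{-k}$ to this error.

**Proof of Theorem 3:** Take $k=\lceil C\ell\rceil$. By (1), and since $1/8<e^{-2}$, every stage is $1$-regular with $\alpha_r=1/r$. The total error is at most $\varepsilon/2+Ke^{-k}\le\varepsilon$. Lemma 3 gives both query bounds; for part (b), note that $\tau\le r$ at every queried time $r$. ∎

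**Proof of Theorem 1(a):** Rescale so that $m=1$ and $M=\kappa$. The Brascamp–Lieb and Cramér–Rao inequalities give [1, Lemma 2]
$$
\frac1{1+r}I\preceq-\nabla^2u_r\preceq\frac{\kappa}{1+\kappa r}I .
$$
Hence $\|\nabla^2u_r\|_{\rm op}\le\kappa$ and $\|\nabla^2u_r+I/r\|_{\rm op}\le1/(r(1+r))$. It follows that the stage $(t,t/100)$ is $\theta(t)$-regular, where
$$
\theta(t)=\min\Big\{k,\ 1+\tfrac12\log\max\{1,\ t,\ 1/(\kappa t)\}\Big\}.
$$
Start at $t_K=4d/\varepsilon^2$, and multiply the time by $0.99$ until it is at most $\varepsilon^2/(4\kappa d)$. This takes $K\le C\log(\kappa d/\varepsilon)$ stages, so $k=\lceil C\ell\rceil$ gives $Ke^{-k}\le\varepsilon/2$.

The initial error is at most $\varepsilon/4$. Translating $\mu$ by $z$ changes it by at most $\frac12\mathbb E|z\cdot\nabla V(X)|$ in total variation, and $\mathbb E|\nabla V|^2=\mathbb E\Delta V\le\kappa d$. Therefore $D_{\rm TV}(\mu,p_{t_0})\le\frac12\sqrt{t_0\kappa d}\le\varepsilon/4$.

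There are $O(\log(2\kappa))$ stages with $1/\kappa\le t\le1$. On each side of this interval there are $O(k)$ stages, and the $i$-th of them has $\theta\ge ci$. The total number of queries is thus
$$
Ck^2\sum_j1/\theta(t_j)\le Ck^2\big(\log(2\kappa)+\log k\big).\qquad ∎
$$

**Proof of Theorem 1(b):** Again take $m=1$. Since $p_r$ is log-concave, (1) gives $0\preceq\nabla^2u_r+I/r\preceq I/r$. Every stage $(t,t/100)$ is therefore $1$-regular, and only the stopping time needs to change.

An isotropic log-concave density $f$ satisfies $f(v)\ge e^{-Cd}\sup f$ for $|v|\le1/9$ [19, Theorem 5.14]. For $0<\beta<1$ and $|z|\le\beta/9$, log-concavity gives
$$
f(x+z)\ge f\Big(\frac x{1-\beta}\Big)^{1-\beta}f(z/\beta)^\beta\ge e^{-C\beta d}f\Big(\frac x{1-\beta}\Big).
$$
The last function does not depend on $z$ and has mass at least $1-C\beta d$. So translation by $z$ changes $f$ by at most $Cd|z|$ in total variation. After an affine change of variables, this yields $D_{\rm TV}(\mu,p_t)\le Cd^{3/2}\sqrt{\kappa t}$. We may stop once $t\le c\varepsilon^2/(\kappa d^3)$, after $O(\log(\kappa d/\varepsilon))$ stages of cost $O(\ell^2)$ each. ∎

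## 4 Discussion

With annealed scores, log-concave sampling takes a number of queries that is polylogarithmic in the dimension, the condition number and the accuracy. More generally, the cost is controlled by the operator norm of the posterior covariance, and the dimension enters only through the precision to which the flow must be followed.

These are bounds on query complexity. The integrator behind the $\ell^2$ bounds uses nearly coincident nodes and relies on exact replies. The stable integrator costs one more logarithm and still needs inverse-polynomial score accuracy. We have not determined the largest score error compatible with polylogarithmic cost.

## Appendix A. Derivative bounds

In this appendix, tensor subscripts on $u$ denote spatial derivatives, and repeated indices are summed.

### A.1 Ordered tensor networks

A *network* consists of linearly ordered vertices, edges between distinct vertices, and dangling input and output legs. Multiple edges are allowed, and each edge points from its earlier to its later endpoint. Every vertex must have at least one incoming item (an edge or input leg) and at least one outgoing item.

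A vertex $v$ of degree $n$ carries a symmetric tensor $T_v$ of order $n$. Summing over the indices on edges gives a tensor $T$ indexed by the legs. As a map from inputs to outputs, $T$ is a composition taken in vertex order. Each factor is a matrix splitting of some $T_v$, tensored with an identity. Hence
$$
\|T\|_{\rm in\to out}\le\prod_v\|T_v\|_* . \tag{5}
$$

To *split* a vertex, divide its incident items into two nonempty groups, give each group its own vertex, and join the two vertices by an edge. Some incoming item and some outgoing item lie in different groups, since otherwise one group would contain everything. Place the vertex holding that incoming item immediately before the other. The result is again a network.

### A.2 Proof of Lemma 1

Put $U_2=\nabla^2u+\alpha I$ and $U_n=\nabla^nu$ for $n\ge3$. Differentiating (2), and using $\dot\alpha=-\alpha^2$ when $n=2$, gives
$$
\big(\partial_r-\tfrac12\Delta-\nabla u\cdot\nabla\big)U_n=G_n:=-n\alpha U_n+\frac12\sum_{\emptyset\ne J\subsetneq[n]}(U_{|J|+1})_{J,a}\,(U_{n-|J|+1})_{J^c,a}.
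$$
For any division of the $n$ indices into inputs and outputs, each summand is a split vertex. By (5) and $\alpha\le1/\tau$,
$$
\|G_n\|_*\le\frac n\tau\|U_n\|_*+\frac12\sum_{i=1}^{n-1}\binom ni\|U_{i+1}\|_*\|U_{n-i+1}\|_* . \tag{6}
$$
The bounded function $pU_n$ solves $(\partial_r-\frac12\Delta)(pU_n)=pG_n$. Duhamel's formula, divided by $p_r(y)$, reads
$$
U_n(r,y)=\mathbb E\big[U_n(r-h,Y_{r-h})\mid Y_r=y\big]+\int_0^h\mathbb E\big[G_n(r-\rho,Y_{r-\rho})\mid Y_r=y\big]\,d\rho. \tag{7}
$$

**Gaining one derivative:** For a scalar function $F$,
$$
\nabla_y\mathbb E[F(Y_{r-\rho})\mid Y_r=y]=\rho^{-1}\operatorname{cov}\big(F(Y_{r-\rho}),Y_{r-\rho}\mid Y_r=y\big).
$$
Applying (1) with $Y_{r-\rho}$ in place of $X$ gives
$$
\rho^{-2}\operatorname{cov}(Y_{r-\rho}\mid Y_r=y)\preceq g_\rho(y)^2I,\qquad g_\rho(y)^2:=\rho^{-1}+\|U_2(r,y)\|_{\rm op}.
$$
By Cauchy–Schwarz, the gradient has norm at most $g_\rho\,\mathbb E[F^2\mid Y_r=y]^{1/2}$.

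Now let $F$ be matrix-valued. Apply this bound to each coordinate of $Fx$, for a unit vector $x$, and sum the squares. With the derivative index added to the rows, the gradient then has operator norm at most $g_\rho\,\mathbb E[\|F\|_{\rm op}^2\mid Y_r=y]^{1/2}$.

Every splitting of $U_{n+1}$ has a side with at least two indices. By symmetry we may regard one of them as the derivative index, and the other indices still form two nonempty groups. Differentiating (7) therefore gives
$$
\|U_{n+1}(r,y)\|_*\le g_h\,\mathbb E\big[\|U_n\|_*^2\mid Y_r=y\big]^{1/2}+\int_0^hg_\rho\,\mathbb E\big[\|G_n\|_*^2\mid Y_r=y\big]^{1/2}d\rho, \tag{8}
$$
where $U_n$ and $G_n$ have the same arguments as in (7).

**The recursion:** Set $h_n=\tau\theta/(n+\theta)^2$, so that $\sum_{n\ge2}h_n\le\tau$ and $nh_n\le\tau/4$. Define
$$
r_n=t-2\tau-\sum_{i\ge n}h_i,\qquad N_n=\sup_{r\in[r_n,t]}\big\|\,\|U_n(r,Y_r)\|_*\big\|_{L^{q/(2n-3)}}.
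$$
By (4), we have $N_2\le\lambda:=e^{-2\theta}/\tau$ and $\|g_\rho\|_{L^q}\le\sqrt{2/\rho}$ for $\rho\le\tau$.

Let $2\le n\le2k$, and take $h=h_n$ in (8). Apply Hölder's inequality with exponents $q$ and $q/(2n-2)$. The second exponent is at least $2$, so Jensen's inequality removes the conditional expectations. The products in (6) are handled by Hölder's inequality again, because $(2i-1)+(2n-2i-1)=2n-2$. We obtain
$$
N_{n+1}\le3h_n^{-1/2}N_n+2h_n^{1/2}\sum_{i=1}^{n-1}\binom niN_{i+1}N_{n-i+1}.
$$
Write $N_n=\lambda(n-1)!\,b^{n-2}a_n$. Since $h_n^{-1/2}=(n+\theta)b/12$, we have $a_2\le1$ and
$$
a_{n+1}\le\frac{n+\theta}{4n}\,a_n+\frac{\theta e^{-2\theta}}6\max_{i\le n}a_i^2 .
$$
Let $A_n=\prod_{i=1}^{n-1}\max\{1,\theta/i\}$, which is at most $e^\theta$. If $a_i\le A_i$ for $i\le n$, then each term on the right is at most $A_{n+1}/2$. Thus $a_n\le e^\theta$ by induction.

Since $\lambda e^\theta\le b^2$, the lemma follows for $n\ge3$. For $n=2$, use $\lambda+\alpha\le2/\tau\le kb^2$. ∎

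### A.3 Proof of Lemma 2

The operator $D=2\partial_r-u_a\partial_a$ is twice the derivative along the flow. Define the commuting operators
$$
\delta_aF=p^{-1}\partial_a(pF)=\partial_aF+u_aF .
$$
We consider networks with one input leg and $\nu\ge1$ output legs, in which every vertex of degree $n$ carries $\nabla^nu$. For such a network $T$, with output indices $A=(a_1,\dots,a_\nu)$, let $\delta_AT_A$ be the vector obtained by applying $\delta_{a_1}\cdots\delta_{a_\nu}$ and summing over $A$. We also allow the network with no vertices, $T=I$, for which $\delta_AT_A=s$.

**Step 1: The action of $D$.** The heat equation gives $pDF=2\partial_r(pF)-\partial_c(u_c\,pF)$. Combining this with the Leibniz identity $u_c\,\partial_AG=\sum_{S\subseteq A}(-1)^{|S|}\partial_{A\setminus S}(u_{cS}G)$ yields
$$
D(\delta_AT_A)=\delta_A(DT_A)+\sum_{\emptyset\ne S\subseteq A}(-1)^{|S|-1}\delta_{A\setminus S}\,\delta_c\,(u_{cS}T_A). \tag{9}
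$$
For a nonempty list of indices $H$, equation (2) gives
$$
Du_H=\delta_a\partial_au_H+\sum_{\emptyset\ne J\subsetneq H}u_{Ja}\,u_{(H\setminus J)a}. \tag{10}
$$
Apply (10) at each vertex of $T$. Summing $\delta_a\partial_a=\Delta+\nabla u\cdot\nabla$ over the individual vertices gives $\delta_a\partial_aT$, minus the terms in which the two derivatives fall on different vertices.

Thus $D(\delta_AT_A)$ is a sum of expressions of the same form, with coefficients $\pm1$. There is one expression for each of the following moves:

1. Add an output leg to a vertex.
2. Add an edge, for an ordered pair of distinct vertices.
3. Split a vertex, for a nonempty proper subset of its incident items.
4. Feed a nonempty set of output legs into a new last vertex, which has one output leg.

Each move produces a network. It raises the sum of $\nu$ and the total vertex degree by exactly $2$, and it raises $\nu$ by at most $1$. We start from $T=I$. Before each of the first $k$ moves, the total degree is therefore at most $2k$, and $\nu\le k$.

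**Step 2: Counting.** Give $T$ the weight
$$
W(T)=(4kb)^\nu\prod_vw_{\deg v}.
$$
Note that $w_{n+1}\le nb\,w_n$. For each type of move, we bound the total weight of the resulting networks divided by $W(T)$.

- Move 1 contributes at most $(4kb)(2kb)=8k^2b^2$.
- Move 2 contributes at most $(2kb)^2=4k^2b^2$.
- At a vertex of degree $n$, move 3 contributes $\sum_{i=1}^{n-1}\binom niw_{i+1}w_{n-i+1}/w_n\le(2nk+n^2)b^2$. The sum over vertices is at most $8k^2b^2$.
- Move 4 contributes $\sum_{j\ge1}\binom\nu jw_{j+1}(4kb)^{1-j}\le k^2b^2+kb^2\sum_{j\ge2}4^{1-j}\le2k^2b^2$.

Consequently, $D^ks$ is a signed sum of terms $\delta_AT_A$ whose total weight is at most $4kb\,(22k^2b^2)^k$.

**Step 3: Bounding one term.** It remains to show that each of these terms satisfies
$$
\|\delta_AT_A\|_{L^2(p_r)}\le\sqrt d\,W(T). \tag{11}
$$
Let $\bar\delta_a=\partial_a-(y-X)_a/r$ be the analogue of $\delta_a$ for the law $N(X,rI)$. Since $p_r$ is a mixture of these laws, $\delta_AT_A=\mathbb E[\bar\delta_AT_A\mid Y_r]$.

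Condition on $X$ and integrate by parts in $\mathbb E|\bar\delta_AT_A|^2$, using $[\partial_a,\bar\delta_c]=-r^{-1}\mathbf 1_{a=c}$. This gives one term for each partial matching between two copies of $A$. There are $\binom\nu j^2(\nu-j)!$ matchings that leave $j$ indices unmatched in each copy. Each contributes $r^{j-\nu}$ times the expected inner product of $\nabla^jT$ with an index permutation of itself. By Jensen's and the Cauchy–Schwarz inequalities,
$$
\mathbb E|\delta_AT_A|^2\le\sum_{j=0}^\nu\binom\nu j^2(\nu-j)!\,r^{j-\nu}\,\mathbb E\|\nabla^jT\|_{\rm F}^2, \tag{12}
$$
where $\|\cdot\|_{\rm F}$ is the Euclidean norm of all entries.

The tensor $\nabla^jT$ is a sum of networks obtained by adding $j\le\nu$ output legs. Each has total degree at most $2k+1$. Each also has a single input leg, so its Euclidean norm is at most $\sqrt d$ times the bound (5).

Since $\sum_v(2\deg v-3)\le q/2$, Hölder's inequality and Lemma 1 apply to the product in (5). Every added leg multiplies the sum of the products of the weights $w_n$ by at most $2kb$. Therefore
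$$
\big(\mathbb E\|\nabla^jT\|_{\rm F}^2\big)^{1/2}\le\sqrt d\,(2kb)^j\prod_vw_{\deg v}.
$$
Substituting into (12) gives
$$
\|\delta_AT_A\|_{L^2}\le\sqrt d\,\big(\sqrt{\nu/r}+2kb\big)^\nu\prod_vw_{\deg v}.
$$
As $\nu\le2k$ and $1/r\le kb^2$, this proves (11). Summing the terms and dividing by $2^k$ proves the lemma. ∎

## Appendix B. Proof of Lemma 3

Rescale space so that $\tau=1$, and hence $t\ge4$. Both parts use a crude local estimate, valid for every target.

> **Lemma 4.** For each $n$ there is a constant $C_n$ with the following property. Let $r\ge1$ and $\eta\in(0,1)$. With probability at least $1-\eta$ over $y\sim p_r$, all partial derivatives of $s$ of order at most $n$ are bounded by $(2d+\log(1/\eta))^{C_n}$ on $[r-\frac12,r]\times\{y':|y'-y|\le1\}$.

*Proof.* Replacing $X$ by $Y_{r-1}$, we may take $r=1$. Put $g=2d+\log(1/\eta)$ and $Z=y-X$. By Markov's inequality, $\mathbb E[e^{|Z|^2/4}\mid Y_1=y]\le e^g$ with probability at least $1-\eta$.

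The posterior at $(r',y+v)$ is the posterior at $(1,y)$ reweighted by $\exp(|Z|^2/2-|Z+v|^2/(2r'))$. On the stated region, this weight lies between $e^{-(|Z|+1)^2}$ and $e^{|Z|}$. Its mean is at least $e^{-Cg}$ by Jensen's inequality. The reweighted mean of $e^{|Z|^2/8}$ is thus at most $e^{Cg}$, so each reweighted moment is bounded by a polynomial in $g$. The derivatives of $s$ are polynomials in these moments. ∎

### B.1 Exact scores

**A Taylor polynomial of degree $k$ from $k$ queries:** Fix a time $r\ge1$. Write $z(v)=y_{r-v}$ and $F(v,z)=\frac12s_{r-v}(z)$, and let $f(v)=F(v,z(v))=z'(v)$. For small $\xi>0$, choose the nodes
$$
v_0=0,\qquad v_j=\xi^{2^{k-j}}\quad(1\le j\le k-1).
$$
Starting from $\widehat f_0=f(0)$, let $P_j$ be the polynomial interpolating $\widehat f_0,\dots,\widehat f_j$ at $v_0,\dots,v_j$, and query
$$
\widehat f_{j+1}=F\Big(v_{j+1},\ z(0)+\int_0^{v_{j+1}}P_j\Big).
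$$
We claim that $P_{k-1}$ converges to the Taylor polynomial of $f$ of degree $k-1$ as $\xi\to0$. We work on the event of Lemma 4 with $n=k$, so that all implied constants depend only on $(k,d,\eta)$.

Suppose that $|\widehat f_i-f(v_i)|=O(v_i^{i+1})$ for $1\le i\le j$. The Lagrange basis polynomial for $v_i$ among $v_0,\dots,v_j$ has a denominator of order
$$
v_i^i\,v_{i+1}\cdots v_j=v_i^{i+1}/v_j .
$$
So $P_j$ differs from the interpolant of the exact values by a combination of monic polynomials of degree $j$, with roots in $[0,v_j]$ and coefficients $O(v_j)$ in the combination. Adding the usual interpolation error gives $|P_j-f|=O(v_{j+1}^{j+1})$ on $[0,v_{j+1}]$. Integrating and using the local Lipschitz bound on $F$ gives $|\widehat f_{j+1}-f(v_{j+1})|=O(v_{j+1}^{j+2})$, which closes the induction.

At $j=k-1$, the same comparison shows that the coefficients of $P_{k-1}$ are within $O(v_{k-1})$ of those of the Taylor polynomial. This proves the claim. Choosing first $\eta$ and then $\xi$, independently of $\mu$, we recover the degree-$k$ Taylor polynomial of $z$ with any desired accuracy and confidence.

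**The stage:** Divide $[t-1,t]$ into $n_0=\lceil e^8kb^2\rceil\le Ck/\theta$ steps of length $h=1/n_0$. To pass from time $r$ to $r-h$, evaluate the recovered Taylor polynomial at $v=2h$ and add independent $N(0,hI)$ noise.

With the exact value $z(2h)$, this step would map $p_r$ to $p_{r-h}$. By Lemma 2, the Taylor remainder has $L^2$ norm at most
$$
\frac{(2h)^{k+1}}{(k+1)!}\,2kb\sqrt d\,(11k^2b^2)^k\le4hb\sqrt d\,(22e\,hkb^2)^k\le\sqrt h\,e^{-3k}.
$$
By (3), and with a sufficiently accurate recovery, each step has total variation error at most $e^{-3k}$. The stage uses $kn_0\le Ck^2/\theta$ queries and has error at most $n_0e^{-3k}\le e^{-k}$. ∎

### B.2 Approximate scores

We may take $\theta=1$. Put $z(v)=y_{t-v}$ and $f=z'$ on $[0,2]$. We approximate $z(2)$ and then add $N(0,I)$ noise. Let $\rho=e^{-Ak}$, where the constant $A$ is fixed below.

**The scheme:** At each grid point $v$, draw a fresh standard Gaussian vector $G$ and store
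$$
\widehat f(v)=\tfrac14\big[\widehat s_{t-v}(\widehat z(v)+\rho G)+\widehat s_{t-v}(\widehat z(v)-\rho G)\big].
$$
For a step of length $h$, let $P$ interpolate the stored values at $v+h-i^2h$ for $1\le i\le k$, and set $\widehat z(v+h)=\widehat z(v)+\int_v^{v+h}P$.

Start with $h_0=2^{-J}h_*$, and set $\widehat z=z(0)$ at $0,h_0,\dots,k^2h_0$. Double the step $h$ whenever $v$ reaches $2k^2h$, until $h=h_*$. Then continue to $v=2$, where $2/h_*$ is taken to be an integer. Every interpolation node is an earlier grid point.

On $[0,1]$, the Lagrange basis polynomials for the nodes $1,4,\dots,k^2$ are largest in absolute value at $0$. The values there are $2(k!)^2/((k-i)!(k+i)!)\le2$. Interpolation therefore amplifies errors in the stored values by at most $2k$.

By Lemma 2 and the integral formula for divided differences, the interpolation error for the exact $f$ has $L^2$ norm at most
$$
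k!\,h^k\sup_v\|f^{(k)}(v)\|_{L^2}\le\sqrt d\,(Ck^3h)^k .
$$
The largest starting error has mean at most $k^2h_0\sqrt d$. Choose $h_*\asymp k^{-3}$ and $J\asymp k$, with constants depending on $A$, so that both bounds are at most $\rho^2e^{-3k}$. The number of grid points is $N\le C_Ak^3$, and $N\le e^k$ once $k$ is large enough.

**Stability:** By (4), Lemma 4 and Markov's inequality, the following hold together with probability $1-O(e^{-2k})$:

- At every exact grid point $z(v)$, we have $\|\nabla s\|_{\rm op}\le2$, and $\|\nabla^2s\|_{\rm F}\le e^{Ck}$ in the unit ball around it.
- Every perturbation satisfies $|G|\le e^{2k}$.
- The starting error and the integrated interpolation error are at most $\rho^2$.

Call this event $\mathcal E$, and call a reply *bad* if its error exceeds $\rho^2$.

Suppose that $\mathcal E$ holds, that no reply has yet been bad, and that all position errors so far are at most $\rho$. Expand $s$ about $z(v)$. The terms linear in $G$ cancel, so
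$$
|\widehat f(v)-f(v)|\le|\widehat z(v)-z(v)|+e^{C'k}\rho^2 .
$$
The running maximum $E$ of the position errors thus grows in one step by at most $2kh(E+e^{C'k}\rho^2)$, plus that step's interpolation error. The discrete Gronwall inequality gives $E\le e^{C''k}\rho^2$, with $C''$ independent of $A$. Taking $A=C''+4$ gives $E\le e^{-4k}\rho$. On $\mathcal E$, this bound therefore persists until the first bad reply.

**Bad replies are unlikely:** Fix a grid point $v$, put $r=t-v$, and let $\mathcal B=\{|\widehat s_r-s_r|>\rho^2\}$. The hypothesis on the score error, with a large enough constant, gives $p_r(\mathcal B)\le e^{-4k}$.

The event $\{|\widehat z(v)-z(v)|\le e^{-4k}\rho\}$ is determined before $G$ is drawn, and $z(v)\pm\rho G\sim p_{r+\rho^2}$. By (3), for either sign,
$$
\mathbb P\big(|\widehat z-z|\le e^{-4k}\rho,\ \ \widehat z\pm\rho G\in\mathcal B\big)\le e^{-4k}+p_{r+\rho^2}(\mathcal B)\le2e^{-4k}+\rho\sqrt d .
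$$
A union bound over the $2N$ queries shows that $|\widehat z(2)-z(2)|\le\rho$ with probability $1-O(e^{-2k})$. After the final noise is added, (3) bounds the total variation error by $e^{-k}$. ∎

## Appendix C. Proofs of the corollaries

### C.1 Proof of Corollary 1

**Part (a):** Take $m=1$. The Brascamp–Lieb inequality gives $\operatorname{var}(|X|^2)\le4d$, so $\mathbb E|X|^4\le5d^2$. Run Theorem 1(a) with accuracy $\eta$, and project the output onto the centered ball of radius $R$. Projection moves $X$ by at most $|X|^2/R$. A maximal coupling then gives $\mathcal W_2\le3d/R+2R\sqrt\eta$. Take $R=6d/\varepsilon$ and $\eta=(\varepsilon/4R)^2$. This changes $\ell$ by only a constant factor.

**Part (b):** First consider a single centered SLC target with $m=1$ and $\kappa\le4$. Let $\widehat\mu$ be the output law from part (a), and let $\widehat\mu_t=\widehat\mu*N(0,tI)$ with $t\le1$. Convexity of $V$ gives $p_t/\mu\le\exp(t|\nabla V|^2/2)$. Writing $\omega=\mathcal W_2(\widehat\mu,\mu)$, we obtain
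$$
D_{\rm KL}(\widehat\mu_t\|\mu)\le D_{\rm KL}(\widehat\mu_t\|p_t)+\frac t2\,\mathbb E_{\widehat\mu_t}|\nabla V|^2\le\frac{\omega^2}{2t}+Ct(d+\omega^2).
$$
The choices $t=c\varepsilon/d$ and $\omega^2\le t\varepsilon$ give KL error $\varepsilon$ at the same order of cost.

Next, a backward conditional has density proportional to $p_r(x)e^{-|x-y|^2/(2h)}$. Its mean is $y+hs_{r+h}(y)$, so one query centers it. Its convolution with $N(0,tI)$, evaluated at $z$, is proportional to
$$
\exp\Big(-\frac{|z-y|^2}{2(h+t)}\Big)\ p_{r+ht/(h+t)}\Big(\frac{ty+hz}{h+t}\Big).
$$
Each of its annealed scores therefore costs one query, as does each annealed score of the terminal marginal.

Solve each sub-problem to accuracy $\varepsilon/(K+1)$. These guarantees are uniform in $y$. The errors add, by the triangle inequality for total variation and by the chain rule for KL divergence. ∎

### C.2 Proof of Corollary 2

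Put $g(a)=\lambda(a)+1/(a-\sigma^2)$, and let $\Lambda$ denote the integral in the statement. Given $t_j>\sigma^2$, there is a unique $a_j>\sigma^2$ such that
$$
t_j=a_j+3\tau_j,\qquad\tau_j=1/(8g(a_j)).
$$
Set $t_{j-1}=t_j-\tau_j$. Starting from $R^2/\varepsilon^2$, continue until $t-\sigma^2\le\sigma^2\varepsilon/\sqrt d$. Every stage is admissible, because $g$ is decreasing and $\tau_j\le(a_j-\sigma^2)/8$. Pinsker's inequality for $N(0,t_0I)$ and $N(0,\sigma^2I)$ gives $D_{\rm TV}(p_{t_0},p_{\sigma^2})\le\varepsilon$.

Both $a_j$ and $\tau_j$ increase with $j$, and $a_j-a_{j-1}=3\tau_{j-1}-2\tau_j$. Hence either $\tau_j\ge\frac54\tau_{j-1}$, or $a_j-a_{j-1}\ge\frac25\tau_j$. In the second case, $\int_{a_{j-1}}^{a_j}g\ge1/20$.

Every stage has $a_j-\sigma^2\ge c\sigma^2\varepsilon/\sqrt d$ and $(a_j-\sigma^2)g(a_j)\le1+\Lambda$. Therefore
$$
\frac{c\sigma^2\varepsilon}{\sqrt d\,(1+\Lambda)}\le\tau_j\le\frac{R^2}{\varepsilon^2}.
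$$
Each of the two cases thus occurs at most $C\Lambda+C\log(dR/(\sigma\varepsilon))$ times. ∎

## Appendix D. Proof of Theorem 2

Assume that $n\le d^{1/4}$, and put
$$
N=2n+1,\qquad J=8N,\qquad h=(\log\kappa)/J,\qquad\eta=d^{-1/5}.
$$
Let $\Sigma$ have a Haar-random eigenbasis and eigenvalues $x_a=e^{-ah}$ for $1\le a\le J$, with fixed multiplicities $d_a\ge\lfloor d/J\rfloor$. Write $\Pi_a$ for its eigenprojections. The reply to a query $(t,y)$ is $-(\Sigma+tI)^{-1}y$.

**Step 1: Reduction to rational functions.** Treat the output as a last query point, and let $V_i$ be the span of the first $i$ query points and replies. Let $\mathcal G_i$ be the group of orthogonal maps that fix $V_i$ pointwise.

Given the algorithm's random seed and the first $i$ replies, the law of the hidden matrix is invariant under conjugation by $\mathcal G_i$. This follows by induction. The next reply is equivariant under the subgroup that fixes the next query point, so conditioning on the reply preserves invariance under its stabilizer.

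Just before query $i+1$ is answered, we may therefore conjugate the hidden matrix by a fresh Haar element of $\mathcal G_i$. This does not change the joint law of the transcript and the current matrix.

View the modified run in the coordinates of the initial matrix $\Sigma$. The component of each new query point orthogonal to the previous span now has a uniformly random direction, given $\Sigma$ and the past. We can realize this direction by projecting a fresh standard Gaussian vector $g_{i+1}$. The query point then lies in the previous span plus $\mathbb Rg_{i+1}$. By induction, the output has the form
$$
\widetilde X=\sum_{j=1}^{n+1}P_j(\Sigma)\,Q(\Sigma)^{-1}g_j,\qquad Q(x)=\prod_{i=1}^n(x+t_i),
$$
where the $P_j$ are random real polynomials of degree at most $n$. The $g_j$ are independent of one another and of $\Sigma$. The norms $|\Pi_a\widetilde X|$ have the same joint law as those of the true output.

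**Step 2: A test.** The singular values of a $d_a\times(n+1)$ standard Gaussian matrix lie within $\sqrt{n+1}+v$ of $\sqrt{d_a}$, with probability at least $1-2e^{-v^2/2}$. Take $v=d^{1/8}$. With probability at least $0.99$, all the Gram matrices $(\langle g_i,\Pi_ag_j\rangle/d_a)_{i,j}$ are then within $\eta$ of the identity in operator norm.

Likewise, a true sample satisfies $\big||\Pi_aX|^2/(d_ax_a)-1\big|\le\eta$ for all $a$, with probability at least $0.99$. The output passes this test with probability at least $0.49$.

There is thus a realization in which the Gram bounds hold and the output passes. For this realization, the rational function
$$
\phi(x)=1-\frac{\sum_jP_j(x)^2}{x\,Q(x)^2}
$$
satisfies $|\phi(x_a)|\le3\eta$ for all $a$. It also satisfies $\phi\ge1$ on the negative axis, away from its poles.

**Step 3: Counting zeros and poles.** The function $\phi$ has at most $2N$ zeros and poles in total. For $x>0$ and $z\ne0$,
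$$
\Big|\log\Big|\frac{x-z}{x+z}\Big|\Big|\le\psi(\log x-\log|z|),\qquad\psi(v):=\log\coth\frac{|v|}2,\qquad\int_{\mathbb R}\psi=\frac{\pi^2}2 .
$$
For each nonzero zero or pole $z$, discard the at most two points $x_a$ with $|\log x_a-\log|z||<h$. At least $J/2$ points remain. Since $\psi$ decreases in $|v|$, its sum over the remaining points is at most $\pi^2/(2h)$ for each $z$. Consequently,
$$
\frac J2\log\frac1{3\eta}\le\sum_{a\text{ remaining}}\log\Big|\frac{\phi(-x_a)}{\phi(x_a)}\Big|\le\frac{\pi^2N}{h}=\frac{\pi^2NJ}{\log\kappa}.
$$
Hence $2n+1\ge\log\kappa\,\log(d^{1/5}/3)/(2\pi^2)$. For $\kappa\ge2$ and large $d$, this proves the theorem. ∎
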